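\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Golovaty--Montero Theorems on Planar Landau--de Gennes Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golovaty and Montero proved that Landau--de Gennes minimizers on a simply connected planar domain, with non-contractible boundary data, converge to a minimizing harmonic map with one interior singularity. They also proved that the current of this map is a point vortex plus the rotated gradient of a bounded function of finite energy. We give a short proof of both results. The singularity is located by examining a cover of the defects with the fewest discs. The structure of the current follows from one conservation law integrated over circles, which also shows that the bounded function is continuous.
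\end{abstract}

\section{Introduction}

This paper gives a new proof of the two theorems of Golovaty and Montero \cite{GM} on disclinations in the Landau--de Gennes model. Throughout, $\Omega\subset\R^2$ is a smooth, bounded, simply connected domain, and $F_1$ is the affine space of symmetric $3\times3$ matrices of trace one. The energy is
\begin{equation}\label{energy}
E_\eps(u)=\int_\Omega e_\eps(u),\qquad
e_\eps(u)=\frac{\abs{\nabla u}^2}{2}+\frac{W(u)}{\eps^2},\qquad
W(u)=\frac12\tr\big((u-u^2)^2\big).
\end{equation}
The potential vanishes exactly on the set $\PP=\{nn^T:n\in\mathbb S^2\}$ of rank-one orthogonal projections, a copy of the real projective plane. We fix a non-contractible loop $g:\partial\Omega\to\PP$, which we take to be smooth, as is done tacitly in \cite{GM}. We let $u_\eps$ be any minimizer of $E_\eps$ in $W^{1,2}(\Omega;F_1)$ with boundary values $g$.

\begin{theorem}\label{one}
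Each $u_\eps$ takes values in the convex hull of $\PP$. For every sequence $\eps\to0$ there are a subsequence, a point $a\in\Omega$ and a map $u_0:\Omega\setminus\{a\}\to\PP$ such that
\[
u_\eps\to u_0\quad\text{strongly in }W^{1,2}(\Omega\setminus\overline{B_R(a)})\quad\text{for every }R>0 .
\]
If $U\subset\Omega$ is open and $a\notin\overline U$, then $\int_U\abs{\nabla u_0}^2\le\int_U\abs{\nabla v}^2$ for every $v\in W^{1,2}(U;\PP)$ with $v-u_0\in W^{1,2}_0(U)$.
\end{theorem}

The second theorem describes $u_0$ through its current. The current of a matrix-valued function $u$ is
\[
j(u)=\big([u;u_x],[u;u_y]\big),\qquad\text{where }[A;B]=AB-BA .
\]
We write $M^3_a$ for the antisymmetric $3\times 3$ matrices, $r_a=\abs{x-a}$, and $\hat\theta_a$ for the counterclockwise angular unit vector about $a$.

\begin{theorem}\label{two}
Let $a$ and $u_0$ be as in Theorem \ref{one}. There are $\Lambda_0\in M^3_a$ and $\psi_0\in (W^{1,2}\cap L^\infty)(\Omega;M^3_a)$ such that
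\begin{align}
j(u_0)&=\frac{\hat\theta_a\Lambda_0}{2\pi r_a}+\nabla^\perp\psi_0&&\text{in }\Omega,\label{split}\\
\Delta\psi_0&=2[\partial_x\psi_0;\partial_y\psi_0]+\frac1{\pi r_a}[\nabla\psi_0\cdot\hat\theta_a;\Lambda_0]&&\text{in }\Omega,\label{pde}\\
-\nabla\psi_0\cdot\nu&=[g;\partial_\tau g]-\frac{\hat\theta_a\cdot\tau}{2\pi r_a}\Lambda_0&&\text{on }\partial\Omega,\label{bc}
\end{align}
and $Z_{u_0}:=\frac1{2\pi r_a}(\Lambda_0-u_0\Lambda_0-\Lambda_0u_0)$ belongs to $L^2(\Omega;M^3_a)$. Moreover, $\psi_0$ is continuous on $\overline\Omega$ and smooth on $\overline\Omega\setminus\{a\}$, and $\Lambda_0=2\pi[\gamma;\gamma']$ for a shortest closed geodesic $\gamma:\R/2\pi\mathbb Z\to\PP$.
\end{theorem}

Equation \eqref{pde} holds classically away from $a$. It also holds in the sense of distributions in all of $\Omega$, with its last term read as $\dv\big(\hat\theta_a[\psi_0;\Lambda_0]/(\pi r_a)\big)$. The continuity of $\psi_0$ at $a$ is a small addition to the statement in \cite{GM}.

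In the physical model, $u(x)$ is the second moment of the distribution of molecular directions in a nematic liquid crystal. The convex hull of $\PP$ is the set of all possible second moments, and $\PP$ corresponds to perfect alignment. The point $a$ is the cross-section of a disclination line.

The pattern for results of this kind is the Ginzburg--Landau theory of Bethuel, Brezis and H\'elein \cite{BBH}. The proof of Theorem \ref{one} in \cite{GM} bounds the number of defect cores by a Pohozaev identity, and then runs the ball construction of Jerrard \cite{J} and Sandier \cite{S}. Canevari \cite{C1} independently obtained a convergence theorem for a class of vacuum manifolds, also after confining the defects to boundedly many cores. Monteil, Rodiac and Van Schaftingen \cite{MRV1,MRV2} treat all compact vacuum manifolds and rough boundary data, by vortex balls and a theory of renormalized energies. These works are more general than ours. For Theorem \ref{two} we know only the proof in \cite{GM}; the sequel \cite{GM2} takes that theorem as its starting point. That proof uses two further Pohozaev identities, a Green representation of $\psi_0$, and a singular integral estimate in bipolar coordinates.

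The proof below uses no Pohozaev identity, no bound on the number of cores and no Green representation. There are three simplifications.
\begin{enumerate}
\item It is enough to find one disc that carries all but a bounded part of the energy. We find it by taking a suitable cover of the defects with the fewest discs, so there is no iteration to keep track of.
\item One comparison map gives both minimality and strong convergence up to $\partial\Omega$.
\item We define $\Lambda_0$ as a conserved circulation, whereas \cite{GM} defines it as a limit along a sequence of circles. With this definition the circular means of $\psi_0$, about $a$ and about nearby points, all satisfy the inequality \eqref{key}. Finite energy and continuity each follow from it in a few lines.
\end{enumerate}

Several of the ingredients are borrowed. Growing and merging discs is the idea of \cite{J,S}, and \cite{GM} already grows only the non-contractible ones. Lemma \ref{circle} is Jerrard's estimate on circles, with the gap between the top eigenvalues in the role of the modulus, as in \cite{C2}. Lemma \ref{basic} shortens a maximum principle from the appendix of \cite{GM}. Lemma \ref{compare} is a simple case of interpolation in the manner of Luckhaus \cite{L}; see also \cite{C2}. The passage from $u_0$ to the constant mean curvature equation comes from \cite{GM}, following H\'elein \cite{H}. Our conserved circulation is the analogue of the flux of a constant mean curvature surface \cite{KKS}. The bound \eqref{area} is the one behind Wente's inequality \cite{W}, and it is used in \cite{GM} as well.

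Section 2 fixes notation and states the two classical regularity results that we quote. Sections 3 and 4 prove Theorems \ref{one} and \ref{two}. The Appendix extends both theorems to the other potentials discussed in \cite{GM}.

\section{Notation}

We use $\langle A,B\rangle=\tr(A^TB)$ and $\abs A^2=\langle A,A\rangle$, so that $\abs{[A;B]}\le2\abs A\abs B$. Vector calculus is applied entry by entry, with $\nabla^\perp f=(f_y,-f_x)$ and $\curl V=\partial_xV_2-\partial_yV_1$. On a simple closed curve, $\nu$ is the outer unit normal and $\tau$ is the counterclockwise unit tangent. Thus
\begin{equation}\label{perp}
\nabla^\perp f\cdot\nu=\partial_\tau f,\qquad \nabla^\perp f\cdot\tau=-\partial_\nu f,\qquad \curl\nabla^\perp f=-\Delta f .
\end{equation}
Positive constants $c,C$ never depend on $\eps$, which is always assumed small.

The convex hull $\Sigma$ of $\PP$ consists of the nonnegative matrices in $F_1$. Let $\lambda(u)$ be the largest eigenvalue of $u\in F_1$; it is a Lipschitz function of $u$. Where $\lambda(u)$ is simple, the projection $Q(u)\in\PP$ onto its eigenspace depends smoothly on $u$. This is the case near $\PP$, and also at every $u\in\Sigma$ with $\lambda(u)>\frac12$. At such $u$ we have $\abs{u-Q(u)}^2\le2(1-\lambda(u))^2$. Since $W\ge\frac12\lambda^2(1-\lambda)^2$ and $\lambda\ge\frac13$, and since $u-u^2$ vanishes on $\PP$,
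\begin{equation}\label{Wbounds}
W(u)\ge c\,(1-\lambda(u))^2\ \text{ on }\Sigma,\qquad
W(u)\le C\dist(u,\PP)^2\ \text{ on bounded subsets of }F_1 .
\end{equation}

The double cover $n\mapsto nn^T$ of $\PP$ multiplies lengths by $\sqrt2$. A loop in $\PP$ is non-contractible exactly when its lift joins antipodal points, and all such loops are homotopic. Hence a non-contractible $W^{1,2}$ loop $\gamma:\R/2\pi\mathbb Z\to\PP$ has length at least $\sqrt2\,\pi$, and
\begin{equation}\label{loop}
\int_0^{2\pi}\abs{\gamma'}^2\ge\pi .
\end{equation}
Equality holds exactly for the shortest closed geodesics, whose lifts are $\cos\frac\theta2\,e_1+\sin\frac\theta2\,e_2$ with $e_1,e_2$ orthonormal. For these, $[\gamma;\gamma']=\frac12(e_1e_2^T-e_2e_1^T)$ is constant and has squared norm $\frac12$.

Any smooth matrix-valued function $f$ satisfies
\begin{equation}\label{divcurl}
\dv j(f)=[f;\Delta f],\qquad \curl j(f)=2[f_x;f_y].
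\end{equation}
If $u$ is smooth and $\PP$-valued, then locally $u=nn^T$, and $j_e:=j(u)\cdot e=n(\partial_en)^T-(\partial_en)n^T$ for $e\in\R^2$. Multiplying out, with $j(u)=(j_1,j_2)$, we obtain
\begin{equation}\label{algebra}
\abs{j_e}=\abs{\partial_eu},\qquad uj_e+j_eu=j_e,\qquad [j_1;j_2]=-[u_x;u_y].
\end{equation}

Besides textbook material, we use two results about a smooth bounded domain $G\subset\R^2$.
\begin{enumerate}
\item[(A)] If $v\in C^2(\overline G)$ vanishes on $\partial G$, then $\|\nabla v\|_\infty^2\le C(G)\|\Delta v\|_\infty\|v\|_\infty$ \cite[Lemma A.2]{BBH0}.
\item[(B)] A map in $W^{1,2}(G;\PP)$ that minimizes the Dirichlet integral among $\PP$-valued maps with its trace is smooth in $G$ \cite{M}. If the trace is smooth, the map is smooth in $\overline G$ \cite{SU}.
\end{enumerate}

\section{Proof of Theorem \ref{one}}

\begin{lemma}\label{basic}
The minimizer $u_\eps$ is smooth on $\overline\Omega$ and takes values in $\Sigma$. Moreover,
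\[
\abs{\nabla u_\eps}\le\frac C\eps,\qquad \dv j(u_\eps)=0,\qquad E_\eps(u_\eps)\le\frac\pi2\ln\frac1\eps+C .
\]
\end{lemma}

\begin{proof}
Write $u=u_\eps$. The gradient of $W$ is $u-3u^2+2u^3$, which equals $\abs u^2u-u^2+2(\det u)I$ by the Cayley--Hamilton theorem. Taking the traceless part gives the Euler--Lagrange equation
\begin{equation}\label{EL}
\eps^2\Delta u=\abs u^2u-u^2 .
\end{equation}
The right side lies in every $L^q$ with $q<\infty$, so $u$ is smooth on $\overline\Omega$ by elliptic regularity. It also commutes with $u$, so $\dv j(u)=0$.

Suppose that $e\cdot u(x)e$ has a negative minimum $-s$ over $(x,e)\in\overline\Omega\times\mathbb S^2$. At a minimum point, $x$ is interior and $u(x)e=-se$. Then
\[
0\le\eps^2\Delta(e\cdot ue)(x)=-s\abs{u(x)}^2-s^2<0,
\]
which is absurd. So $u$ takes values in $\Sigma$, and $\abs u\le1$. The gradient bound follows by applying (A) to the difference between $u$ and the harmonic extension of $g$.

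For the energy bound, fix a closed disc $D\subset\Omega$, with polar coordinates $(r,\theta)$ about its center, and a shortest closed geodesic $\gamma$. Since $g$ is homotopic to $\gamma$, some smooth $\PP$-valued map on $\overline{\Omega\setminus D}$ equals $g$ on $\partial\Omega$ and $\gamma(\theta)$ on $\partial D$. Extend it to $D$ by $\frac13I+\min(1,r/\eps)\,(\gamma(\theta)-\frac13I)$. The result has energy at most $\frac\pi2\ln\frac1\eps+C$.
\end{proof}

Let $\Omega'=\{x:\dist(x,\Omega)<\delta_0\}$, with $\delta_0$ so small that $\Omega'$ is smooth and simply connected and the nearest point projection $p$ onto $\partial\Omega$ is smooth on $\overline{\Omega'}\setminus\Omega$. Extend $u_\eps$ by $g\circ p$. The gradient and energy bounds remain true in $\Omega'$, and $u_\eps$ is non-contractible on $\partial\Omega'$. Put
\[
\mu_\eps(A)=\int_Ae_\eps(u_\eps),\qquad
S_\eps=\big\{\lambda(u_\eps)\le\tfrac12\big\}\subset\Omega,\qquad
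\Phi_\eps(s)=\frac\pi2\ln\Big(1+\frac{s}{K\eps}\Big).
\]
Here $K$ is a constant, independent of $\eps$, that is large enough for the next two proofs. The function $\Phi_\eps$ is increasing and subadditive, and $Q(u_\eps)$ is continuous outside $S_\eps$.

\begin{lemma}\label{circle}
If $Q(u_\eps)$ is non-contractible on a circle $\Gamma\subset\Omega'\setminus S_\eps$ of radius $s\ge\eps$, then $\int_\Gamma e_\eps(u_\eps)\ge\Phi_\eps'(s)$.
\end{lemma}

\begin{proof}
Along $\Gamma$ write $u=u_\eps$, $Q(u)=nn^T$, $\rho=2\lambda(u)-1$ and $m=\min\rho\in(0,1]$. Primes denote arclength derivatives. Differentiating $un=\lambda n$ gives $u'n=\lambda'n+(\lambda I-u)n'$. The other two eigenvalues of $u$ are at most $1-\lambda$, so $\lambda I-u\ge\rho I$ on $n^\perp$. As $u'$ is symmetric, it follows that
\[
\abs{u'}^2\ge\abs{\lambda'}^2+2\rho^2\abs{n'}^2 .
\]
Now $\int_\Gamma\abs{n'}\ge\pi$, so the Cauchy--Schwarz inequality and \eqref{Wbounds} give
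\[
\int_\Gamma e_\eps(u)\ge\frac{\pi m^2}{2s}+cJ,\qquad\text{where } J=\int_\Gamma\Big(\abs{\rho'}^2+\frac{(1-\rho)^2}{\eps^2}\Big).
\]
The maximum of $(1-\rho)^2$ is at most its mean plus its total variation. Since $s\ge\eps$,
\[
(1-m)^2\le\frac1{2\pi s}\int_\Gamma(1-\rho)^2+2\int_\Gamma(1-\rho)\abs{\rho'}\le2\eps J .
\]
For $K$ large we conclude that
\[
\int_\Gamma e_\eps(u)\ge\frac\pi2\Big(\frac{m^2}s+\frac{(1-m)^2}{K\eps}\Big)\ge\frac{\pi}{2(s+K\eps)}=\Phi_\eps'(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{disc}
If $2\eps<R<\delta_0/4$, there is a closed disc $D_{\eps,R}\subset\Omega'$ of radius less than $2R$ that meets $\Omega$ and satisfies $\mu_\eps(D_{\eps,R})\ge\Phi_\eps(R)$.
\end{lemma}

\begin{proof}
Assume that there is no such disc. Note that a disc of radius less than $2R$ that meets $\Omega$ lies in $\Omega'$. Call a finite family of closed discs $D_i$, with radii $r_i\in[\eps,R)$, \emph{admissible} if
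\begin{itemize}
\item each $D_i$ meets $S_\eps$, and their interiors cover $S_\eps$;
\item there are pairwise disjoint Borel sets $A_i\subset D_i$ with $\mu_\eps(A_i)\ge\Phi_\eps(r_i)$.
\end{itemize}
Admissible families exist. Indeed, take a maximal set of points $x_i\in S_\eps$ at mutual distances at least $2\eps$, and let $D_i=\overline{B_{2\eps}(x_i)}$ and $A_i=B_\eps(x_i)$. By the gradient bound, $\lambda(u_\eps)\le\frac34$ on $B_{c\eps}(x_i)$. So \eqref{Wbounds} bounds $\mu_\eps(A_i)$ below by a positive constant, which exceeds $\Phi_\eps(2\eps)=\frac\pi2\ln(1+2/K)$ for $K$ large.

\emph{In any admissible family with the fewest discs, the discs are disjoint.} If $D_i$ meets $D_j$, both lie in a closed disc of radius $r_i+r_j$, and $\mu_\eps(A_i\cup A_j)\ge\Phi_\eps(r_i+r_j)$. If $r_i+r_j\ge R$, this disc contradicts our assumption. Otherwise it can replace $D_i$ and $D_j$, which gives a smaller admissible family.

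Take a family with the fewest discs. Then $Q(u_\eps)$ is non-contractible on the boundary of one of them, say $D_1$. For otherwise we could redefine $Q(u_\eps)$ inside the discs and obtain a continuous map $\overline{\Omega'}\to\PP$ with non-contractible boundary values. Enlarge $D_1$ concentrically, and stop at the first radius $t$ at which either $t=R$ or the disc touches another $D_j$. The circles swept out before that moment miss $S_\eps$, so $Q(u_\eps)$ is non-contractible on each. Add the open annulus they fill to $A_1$. By Lemma \ref{circle}, the new $A_1$ satisfies $\mu_\eps(A_1)\ge\Phi_\eps(t)$. If $t=R$, this contradicts our assumption. If $t<R$, we have an admissible family with the fewest discs in which two discs meet, again a contradiction.
\end{proof}

\begin{lemma}\label{limit}
Along a subsequence, there are $a\in\overline\Omega$ and a $\PP$-valued map $u_0$ such that, for $0<r<\delta_0$, we have $u_\eps\rightharpoonup u_0$ in $W^{1,2}(\Omega'\setminus\overline{B_r(a)})$ and
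\begin{equation}\label{outer}
\frac12\int_{\Omega'\setminus B_r(a)}\abs{\nabla u_0}^2\le\limsup_{\eps\to0}\mu_\eps(\Omega'\setminus B_r(a))\le\frac\pi2\ln\frac1r+C ,
\end{equation}
with $C$ independent of $r$.
\end{lemma}

\begin{proof}
Lemmas \ref{basic} and \ref{disc} give $\mu_\eps(\Omega'\setminus D_{\eps,R})\le\frac\pi2\ln\frac1R+C$. Pass to a subsequence along which the centers of the discs $D_{\eps,\sqrt\eps}$ converge to a point $a\in\overline\Omega$. These discs have energy at least $\Phi_\eps(\sqrt\eps)$, which tends to infinity. So, for fixed $R$ and small $\eps$, the disc $D_{\eps,\sqrt\eps}$ must meet $D_{\eps,R}$, and therefore $D_{\eps,R}\subset B_{5R}(a)$. Taking $R=r/5$ proves the second inequality in \eqref{outer}. A diagonal subsequence now converges weakly and almost everywhere, and lower semicontinuity gives the first inequality. The limit is $\PP$-valued because $\int W(u_\eps)\to0$.
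\end{proof}

\begin{lemma}\label{inside}
For almost every $r\in(0,\delta_0)$, the map $u_0$ is non-contractible on $\partial B_r(a)$. The point $a$ lies in $\Omega$.
\end{lemma}

\begin{proof}
For almost every $r$, the trace of $u_0$ on $\partial B_r(a)$ is a $W^{1,2}$ loop in $\PP$. Suppose that it is contractible. Then it has a $\PP$-valued $W^{1,2}$ extension to the disc: join it to a nearby smooth loop by applying $Q$ to the linear interpolation, and contract that loop smoothly. This yields a map in $W^{1,2}(\Omega';\PP)$ with boundary values $g\circ p$. The minimal energies of the problem with domain $\Omega'$ and datum $g\circ p$ are then bounded as $\eps\to0$. But Lemma \ref{disc}, applied to that problem, shows that they tend to infinity.

Suppose now that $a\in\partial\Omega$. As $r\to0$, the part of $\partial B_r(a)$ outside $\Omega$ is mapped by $u_0=g\circ p$ to a curve of length $O(r)$. The part inside $\Omega$ has length $(\pi+o(1))r$, so for almost every $r$
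\[
\frac12\int_{\partial B_r(a)}\abs{\nabla u_0}^2\ge\frac{(\sqrt2\,\pi-O(r))^2}{2(\pi+o(1))r}=\frac{\pi-o(1)}r .
\]
After integration in $r$, this contradicts \eqref{outer}.
\end{proof}

From now on $a=0$, $B_r=B_r(0)$ and $\Omega_r=\Omega\setminus\overline{B_r}$. We fix $r_0<\delta_0$ with $\overline{B_{r_0}}\subset\Omega$.

\begin{lemma}\label{compare}
Let $r<r_0$, and suppose that $\int_{\partial B_r}e_\eps(u_\eps)$ is bounded along a subsequence. If $v\in W^{1,2}(\Omega_r;\PP)$ has the same trace as $u_0$ on $\partial\Omega_r$, then along that subsequence
\[
\limsup_{\eps\to0}\mu_\eps(\Omega_r)\le\frac12\int_{\Omega_r}\abs{\nabla v}^2 .
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $r$. Let $\gamma_\eps(\theta)$ and $\gamma(\theta)$ be the traces of $u_\eps$ and $u_0$ on $\partial B_r$. The $\gamma_\eps$ are bounded in $W^{1,2}$ and converge to $\gamma$ in $L^2$. Hence $\gamma\in W^{1,2}$ and $h:=\eps+\max\abs{\gamma_\eps-\gamma}\to0$. By \eqref{Wbounds}, the function $z=\gamma_\eps-Q(\gamma_\eps)$ satisfies $\int_0^{2\pi}\abs z^2\le C\eps^2$. On the ring $\abs x=r-h+s$, $0\le s\le h$, define
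\[
w(s,\theta)=Q\Big(\gamma_\eps+\frac sh(\gamma-\gamma_\eps)\Big)+\Big(1-\frac s\eps\Big)_+z .
\]
This $F_1$-valued map equals $\gamma_\eps$ at $s=0$ and $\gamma$ at $s=h$. Since $Q$ is smooth near $\PP$, \eqref{Wbounds} gives
\[
e_\eps(w)\le C\big(1+\abs{\gamma_\eps'}^2+\abs{\gamma'}^2\big)+C\eps^{-2}\abs z^2\,\mathbf 1_{\{s<\eps\}} .
\]
So the ring carries energy at most $Ch$. Extend $w$ to $\Omega_r$ by $v$, and to $B_{r-h}$ by $u_\eps\big(\frac r{r-h}x\big)$. This rescaling preserves the Dirichlet integral and does not increase the potential term. By the minimality of $u_\eps$,
\[
\mu_\eps(\Omega_r)+\mu_\eps(B_r)\le E_\eps(w)\le\frac12\int_{\Omega_r}\abs{\nabla v}^2+Ch+\mu_\eps(B_r).\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{one}. Fix $R>0$ and any subsequence of the sequence from Lemma \ref{limit}. By \eqref{outer} and Fatou's lemma, for almost every $r<\min(R,r_0)$ a further subsequence satisfies the hypothesis of Lemma \ref{compare}. The choice $v=u_0$ shows that its weak convergence in $W^{1,2}(\Omega_r)$ is strong. As the first subsequence was arbitrary, the whole sequence converges strongly in $W^{1,2}(\Omega_R)$.

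For general $v$, Lemma \ref{compare} and lower semicontinuity show that $u_0$ minimizes the Dirichlet integral in $\Omega_r$ for almost every $r<r_0$. Given $U$ and $v$ as in the theorem, take such an $r$ with $\overline{B_r}\cap\overline U=\emptyset$, and extend $v$ by $u_0$. This proves the last assertion. \qed

\section{Proof of Theorem \ref{two}}

We keep $a=0$ and drop the subscript from $r_a$ and $\hat\theta_a$. By (B), applied in the domains $\Omega_r$, the map $u_0$ is smooth in $\Omega\setminus\{0\}$. A second application shows that it is smooth up to $\partial\Omega$.

\medskip
\emph{Step 1---The excess and the potential.} For $0<r\le r_0$ set
\[
X(r)=\int_{\partial B_r}\abs{\nabla u_0}^2-\frac\pi r
=\int_{\partial B_r}\abs{\partial_\nu u_0}^2+\frac1r\Big(\int_0^{2\pi}\abs{\partial_\theta u_0}^2\,d\theta-\pi\Big).
\]
By Lemma \ref{inside} and \eqref{loop}, both terms on the right are nonnegative. By \eqref{outer},
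\begin{equation}\label{excess}
\int_0^{r_0}X(r)\,dr<\infty .
\end{equation}

Each $j(u_\eps)$ is divergence free in the simply connected domain $\Omega$, so it is a rotated gradient. By Theorem \ref{one}, $j(u_\eps)\to j(u_0)$ in every $L^2(\Omega_r)$. Hence $j(u_0)=\nabla^\perp\Psi$ for a single-valued smooth function $\Psi:\overline\Omega\setminus\{0\}\to M^3_a$. From \eqref{perp} and \eqref{algebra} we get
\begin{equation}\label{tangential}
\abs{\nabla\Psi}=\abs{\nabla u_0},\qquad
\int_{\partial B_r}\abs{\partial_\tau\Psi}^2=\int_{\partial B_r}\abs{\partial_\nu u_0}^2\le X(r).
\end{equation}
Using \eqref{divcurl} as well, with $j(u_0)=(j_1,j_2)=(\Psi_y,-\Psi_x)$, we find
\begin{equation}\label{cmc}
\Delta\Psi=-\curl j(u_0)=2[j_1;j_2]=2[\Psi_x;\Psi_y]=\curl j(\Psi).
\end{equation}

\medskip
\emph{Step 2---The conserved circulation.} By \eqref{cmc}, the field $j(u_0)+j(\Psi)$ is curl free in $\Omega\setminus\{0\}$. Its circulation along a circle $\Gamma$ is
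\[
-\int_\Gamma\partial_\nu\Psi+A(\Gamma),\qquad\text{where } A(\Gamma)=\int_\Gamma[\Psi;\partial_\tau\Psi].
\]
This vanishes if $\Gamma$ bounds a disc in $\Omega\setminus\{0\}$, and it has the same value on all the circles $\partial B_r$. We \emph{define} $\Lambda_0\in M^3_a$ to be that value, and we set
\[
\psi_0=\Psi+\frac{\ln r}{2\pi}\Lambda_0 .
\]
Since $\nabla^\perp\ln r=-\hat\theta/r$, this gives \eqref{split}. The flux of $\nabla\ln r$ is $0$ through circles of the first kind and $2\pi$ through those of the second kind. So for both kinds
\[
\int_\Gamma\partial_\nu\psi_0=A(\Gamma).
\]
Subtracting from $\Psi$ its mean over $\Gamma$ does not change $A(\Gamma)$. If $\Gamma$ has radius $s$, Wirtinger's inequality therefore gives
\begin{equation}\label{area}
\abs{A(\Gamma)}\le2s\int_\Gamma\abs{\partial_\tau\Psi}^2 .
\end{equation}
Let $m_b(s)$ be the mean of $\psi_0$ over $\partial B_s(b)$, so that $2\pi s\,m_b'(s)=\int_{\partial B_s(b)}\partial_\nu\psi_0$. We have proved that
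\begin{equation}\label{key}
\abs{m_b'(s)}\le\frac1\pi\int_{\partial B_s(b)}\abs{\partial_\tau\Psi}^2
\qquad\text{if } b=0,\ s\le r_0,\quad\text{or if }\ \overline{B_s(b)}\subset\Omega\setminus\{0\}.
\end{equation}
In particular $\abs{m_0'}\le X/\pi$, by \eqref{tangential}. By \eqref{excess}, $m_0(s)$ has a limit as $s\to0$. After adding a constant to $\Psi$, we may assume that this limit is $0$.

\medskip
\emph{Step 3---The energy of $\psi_0$ is finite.} By \eqref{excess}, there are radii $r_k\to0$ with $r_kX(r_k)\to0$. The loops $\gamma_k(\theta)=u_0(r_k\cos\theta,r_k\sin\theta)$ are non-contractible and satisfy $\int\abs{\gamma_k'}^2\to\pi$. A subsequence converges uniformly, and weakly in $W^{1,2}$, to a non-contractible loop $\gamma$ with $\int\abs{\gamma'}^2\le\pi$. Thus $\gamma$ is a shortest closed geodesic. By \eqref{tangential} and \eqref{area}, $A(\partial B_{r_k})\to0$. Hence
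\[
\Lambda_0=\lim_{k\to\infty}\int_0^{2\pi}[\gamma_k;\gamma_k']=2\pi[\gamma;\gamma'],\qquad \abs{\Lambda_0}^2=2\pi^2 .
\]
Now substitute $\Psi=\psi_0-\frac{\ln r}{2\pi}\Lambda_0$ in $\abs{\nabla u_0}^2=\abs{\nabla\Psi}^2$ and expand the square:
\[
\int_{\partial B_r}\abs{\nabla u_0}^2=\int_{\partial B_r}\abs{\nabla\psi_0}^2-2\langle\Lambda_0,m_0'(r)\rangle+\frac{\abs{\Lambda_0}^2}{2\pi r}.
\]
The last term equals $\pi/r$. Therefore
\[
\int_{\partial B_r}\abs{\nabla\psi_0}^2=X(r)+2\langle\Lambda_0,m_0'(r)\rangle\le(1+2\sqrt2)X(r),
\]
and $\nabla\psi_0\in L^2(\Omega)$ by \eqref{excess}.

\medskip
\emph{Step 4---Continuity of $\psi_0$.} Fix $t\in(0,\frac12)$ and let $0<\abs b=d<r_0/2$. Put
\[
D=B_{td}(b),\qquad T=B_{2d}\setminus B_{d/2}\supset D,\qquad \eta(d)=\int_{B_{2d}}\abs{\nabla\psi_0}^2 .
\]
By Step 3, $\eta(d)\to0$ as $d\to0$. Write $(\psi_0)_D$ and $(\psi_0)_T$ for the means of $\psi_0$ over $D$ and $T$. On $D$ we have $\abs{\nabla\Psi}^2\le2\abs{\nabla\psi_0}^2+Cd^{-2}$. Integrating \eqref{key} from $0$ to $s\le td$, and then averaging in $s$, we obtain
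\[
\abs{\psi_0(b)-(\psi_0)_D}\le\frac1\pi\int_D\abs{\nabla\Psi}^2\le C\big(\eta(d)+t^2\big).
\]
The Poincar\'e inequality on the annulus $T$ gives
\[
\abs{(\psi_0)_D-(\psi_0)_T}\le\abs D^{-1/2}\,\|\psi_0-(\psi_0)_T\|_{L^2(T)}\le Ct^{-1}\eta(d)^{1/2}.
\]
The constants here do not depend on $t$ or $b$. Finally, $(\psi_0)_T$ is an average of the values $m_0(s)$ with $d/2\le s\le2d$, so it tends to $0$ with $d$. Thus $\limsup_{b\to0}\abs{\psi_0(b)}\le Ct^2$ for every $t$, that is, $\psi_0(b)\to0$. So $\psi_0$ is continuous on $\overline\Omega$. A point is removable for bounded functions with square integrable gradient, and hence $\psi_0\in(W^{1,2}\cap L^\infty)(\Omega;M^3_a)$.

\medskip
\emph{Step 5---The remaining identities.} In polar coordinates,
\[
[\Psi_x;\Psi_y]=\Big[\partial_r\psi_0-\frac{\Lambda_0}{2\pi r};\nabla\psi_0\cdot\hat\theta\Big]
=[\partial_x\psi_0;\partial_y\psi_0]+\frac1{2\pi r}[\nabla\psi_0\cdot\hat\theta;\Lambda_0].
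\]
With \eqref{cmc}, this proves \eqref{pde} in $\Omega\setminus\{0\}$. There the last term of \eqref{pde} equals the divergence of $\hat\theta[\psi_0;\Lambda_0]/(\pi r)$, a field in $L^1(\Omega)$. To extend the equation across $0$, test it with $\varphi\chi_\delta$. Here $\varphi\in C_c^\infty(\Omega)$, and $\chi_\delta$ is a radial cutoff that vanishes on $B_\delta$, equals $1$ outside $B_{2\delta}$ and satisfies $\abs{\nabla\chi_\delta}\le C/\delta$. Since $\hat\theta\cdot\nabla\chi_\delta=0$, the only term that contains $\nabla\chi_\delta$ is $\int\varphi\,\nabla\psi_0\cdot\nabla\chi_\delta$, which is $O(\eta(\delta)^{1/2})$. The other terms pass to the limit $\delta\to0$ by dominated convergence.

The boundary condition \eqref{bc} is the tangential component of \eqref{split} on $\partial\Omega$, by \eqref{perp}. Lastly, the angular component of \eqref{split} reads $\Lambda_0/(2\pi r)=j(u_0)\cdot\hat\theta+\partial_r\psi_0$. By \eqref{algebra}, the linear map $M\mapsto M-u_0M-Mu_0$ annihilates $j(u_0)\cdot\hat\theta$. Hence
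\[
Z_{u_0}=\partial_r\psi_0-u_0\,\partial_r\psi_0-\partial_r\psi_0\,u_0\in L^2(\Omega;M^3_a).
\]
This completes the proof of Theorem \ref{two}. \qed

\begin{thebibliography}{99}

\bibitem{BBH0} F.~Bethuel, H.~Brezis and F.~H\'elein. Asymptotics for the minimization of a Ginzburg--Landau functional. \emph{Calc. Var. Partial Differential Equations} 1:123--148, 1993.

\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein. \emph{Ginzburg--Landau Vortices}. Birkh\"auser, Boston, 1994.

\bibitem{C1} G.~Canevari. Biaxiality in the asymptotic analysis of a 2D Landau--de Gennes model for liquid crystals. \emph{ESAIM Control Optim. Calc. Var.} 21:101--137, 2015. arXiv:1307.8065.

\bibitem{C2} G.~Canevari. Line defects in the small elastic constant limit of a three-dimensional Landau--de Gennes model. \emph{Arch. Ration. Mech. Anal.} 223:591--676, 2017. arXiv:1501.05236.

\bibitem{GM} D.~Golovaty and J.~A. Montero. On minimizers of a Landau--de Gennes energy functional on planar domains. \emph{Arch. Ration. Mech. Anal.} 213:447--490, 2014. arXiv:1307.4437.

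\bibitem{GM2} D.~Golovaty and J.~A. Montero. Refined asymptotics for Landau--de Gennes minimizers on planar domains. arXiv:2109.11974, 2021.

\bibitem{H} F.~H\'elein. \emph{Harmonic Maps, Conservation Laws and Moving Frames}. Second edition, Cambridge University Press, 2002.

\bibitem{J} R.~L. Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} 30:721--746, 1999.

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon. The structure of complete embedded surfaces with constant mean curvature. \emph{J. Differential Geom.} 30:465--503, 1989.

\bibitem{L} S.~Luckhaus. Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold. \emph{Indiana Univ. Math. J.} 37:349--367, 1988.

\bibitem{MRV1} A.~Monteil, R.~Rodiac and J.~Van Schaftingen. Ginzburg--Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold. \emph{Arch. Ration. Mech. Anal.} 242:875--935, 2021. arXiv:2008.13512.

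\bibitem{MRV2} A.~Monteil, R.~Rodiac and J.~Van Schaftingen. Renormalised energies and renormalisable singular harmonic maps into a compact manifold on planar domains. \emph{Math. Ann.} 383:1061--1125, 2022. arXiv:2006.14823.

\bibitem{M} C.~B. Morrey, Jr. The problem of Plateau on a Riemannian manifold. \emph{Ann. of Math.} 49:807--851, 1948.

\bibitem{S} E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} 152:379--403, 1998.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18:253--268, 1983.

\bibitem{W} H.~C. Wente. An existence theorem for surfaces of constant mean curvature. \emph{J. Math. Anal. Appl.} 26:318--344, 1969.

\end{thebibliography}

\section*{Appendix}

The paper \cite{GM} also discusses the potentials
\[
W_\beta(u)=2I_2^2-\beta\det u,\qquad I_2=\tfrac12(1-\abs u^2).
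\]
In this normalization, the potential in \eqref{energy} is $\frac12W_2$. We show that Theorems \ref{one} and \ref{two} hold for $W_\beta$ whenever $2\le\beta<6$. The form of the potential was used only in \eqref{Wbounds} and Lemma \ref{basic}, so it is enough to check these.

Newton's inequality $I_2^2\ge3\det u$ on $F_1$ gives $W_\beta\ge(2-\beta/3)I_2^2$. On $\Sigma$ we have $I_2\ge\lambda(1-\lambda)\ge(1-\lambda)/3$. This proves the lower bound in \eqref{Wbounds}. The upper bound holds because $W_\beta$ is smooth, nonnegative and zero on $\PP$.

With $y=\abs u^2-1$, the Euler--Lagrange equation is
\[
\eps^2\Delta u=2yu+\beta(u-u^2)+\frac{\beta-2}3\,yI .
\]
Its right side is again a polynomial in the entries of $u$ that commutes with $u$, so only the maximum principle needs a new check. At a negative minimum $-s$ of $e\cdot u(x)e$ we get
\[
0\le y\Big(\frac{\beta-2}3-2s\Big)-\beta s(1+s).
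\]
At that point $u+sI$ is nonnegative and has trace $1+3s$. Thus $\abs{u+sI}\le1+3s$, which gives $-1\le y\le4s+6s^2$. The right side of the last display is affine in $y$, and its values at the two endpoints are
\[
-(\beta-2)\Big(s+\frac13\Big)-\beta s^2\qquad\text{and}\qquad\frac{\beta-8}3\,s+(\beta-12)s^2-12s^3 .
\]
Both are negative, a contradiction. So $u_\eps$ takes values in $\Sigma$, and the rest of the proof is unchanged.

\end{document}
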